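\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\title[Cross-ratios and an arithmetic Zariski pair]{Cross-ratios and the fundamental groups of an arithmetic Zariski pair of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Cogolludo, Guerville-Ball\'e and Marco showed, with the help of a computer, that two Galois-conjugate arrangements of twelve lines have complements with non-isomorphic fundamental groups. We give a self-contained proof that can be checked by hand. An isomorphism inducing the identity in homology singles out a logarithm of the quotient of corresponding cross-ratios in the two arrangements. Four perspectivities force one of these logarithms to vanish, and the cross-ratio in question determines the arrangement.
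\end{abstract}

\maketitle

\section*{Introduction}

The incidences of a line arrangement in the complex projective plane $\PP^2$ determine the cohomology ring of its complement~\cite{OS}, but Rybnikov~\cite{Ry} discovered that they do not determine its fundamental group; see also~\cite{ACCM}. One may ask whether the group can change even under Galois conjugation of the equations, as it does for Serre's varieties~\cite{Se}. Finite quotients cannot detect such a change.

Guerville-Ball\'e~\cite{Gu1} found conjugate arrangements over the fifth cyclotomic field whose embeddings are distinguished by the linking invariant of~\cite{AFG}. For a variant of that example, Artal, Cogolludo, Guerville-Ball\'e and Marco~\cite{ACGM} proved that the groups differ as well. Their proof follows the two steps of Rybnikov's strategy. First, any isomorphism induces $\pm1$ in homology; this is obtained by listing $25$ resonance components and counting the triangles they form. Second, neither sign can occur; here braided wiring diagrams and truncated Alexander invariants lead to linear systems, the first with $930$ equations in $253$ unknowns, which a computer shows to have no integer solution. The same test was applied to further examples in~\cite{Gu2}. The loop linking number studied there is not a homotopy invariant of the complement, so it does not replace the test. Consequences for profinite completions have recently been drawn by Suciu~\cite{Su}. We know of no earlier proof of the theorem of~\cite{ACGM} that avoids machine computation.

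The purpose of this paper is to give such a proof (Theorem~\ref{thm-main}). We keep Rybnikov's two steps. For the first one, only the five points of multiplicity at least four have to be recognized in cohomology. For the second one, the residue theorem turns an isomorphism into a choice of logarithms for quotients of cross-ratios, and these logarithms are invariant under perspectivities. Two of them satisfy $u=2v$ and $v=-2u$, which ends the argument. No presentation of the groups is needed, and from~\cite{ACGM} we use only the description of the arrangements.

Several ingredients have earlier sources. Resonance varieties were applied to homological rigidity by Marco~\cite{Ma}. Our integrals are iterated integrals in the sense of Chen~\cite{Ch}. Their relation with cross-ratios appears in Kawahara's work~\cite{Ka} on the mixed Hodge structure~\cite{Ha} of an arrangement group, a structure that an abstract isomorphism need not respect. The algebra of formal cross-ratios modulo perspectivities is that of the Tutte group of a matroid~\cite{DW,GRS}. What we add is that a group isomorphism provides an additive solution of enough of these relations.

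The arrangements are recalled in \S\ref{sec-comb}, and their homological rigidity is proved in \S\ref{sec-rigid}. The logarithms are constructed in \S\ref{sec-log}. In \S\ref{sec-groups} we use them to distinguish the groups.

\section{Combinatorics and realizations}\label{sec-comb}

\subsection{The arrangements}
For a primitive fifth root of unity $\xi$, the arrangement $\cA^\xi$ of~\cite{ACGM} consists of the lines $L_i=\{\ell_i=0\}$, where
\begin{gather*}
\ell_1=x-z,\quad \ell_2=x+y,\quad \ell_3=x+z,\quad \ell_4=x-y,\quad \ell_5=y-z,\quad \ell_6=y+z,\\
\ell_7=x-(\xi^3+\xi^4)y-(\xi+\xi^2)z,\qquad \ell_8=x+(\xi^2+\xi^4)y-(\xi+\xi^3)z,\\
\ell_9=x+(\xi+\xi^2)y+(\xi^3+\xi^4)z,\qquad \ell_{10}=x-(\xi+\xi^3)y+(\xi^2+\xi^4)z,\\
\ell_{11}=5x+(1+2\xi+3\xi^2-\xi^3)y-(2+4\xi+\xi^2+3\xi^3)z,\\
\ell_{12}=x-(1+\xi^4)y+\xi^4z.
\end{gather*}
We identify a line with its index, and an intersection point with the set of lines through it. The four arrangements have the same combinatorics. The points of multiplicity greater than two are
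\begin{gather*}
P_1=\{1,4,5,9,12\},\quad P_2=\{1,2,6,10\},\quad P_3=\{2,3,5,7\},\\
P_4=\{3,4,6,8\},\quad P_5=\{5,8,10\},\quad P_6=\{6,7,9\},\\
Q_1=\{1,7,11\},\quad Q_2=\{2,8,11,12\},\quad Q_3=\{3,9,11\},\quad Q_4=\{4,10,11\}.
\end{gather*}
The points in $\cB=\{P_1,P_2,P_3,P_4,Q_2\}$, those of multiplicity at least four, will be called \emph{large}. Any two of them lie on a line of the arrangement, and only $L_2$ contains three of them.

The parameter $\xi$ can be read from a cross-ratio at $P_1$. For three concurrent lines $i,j,k$, let $\kappa_i(j,k)\in\CC^*$ be the constant value of $\ell_j/\ell_k$ on $L_i$. Since $\ell_9=\ell_1+(\xi+\xi^2)\ell_5$ and $\ell_{12}=\ell_1-(1+\xi^4)\ell_5$, we have
\begin{equation}\label{eq-cross}
\frac{\kappa_9(1,5)}{\kappa_{12}(1,5)}=-\frac{\xi+\xi^2}{1+\xi^4}=-\xi^2.
\end{equation}
This quotient does not change if the $\ell_i$ are rescaled.

\subsection{Homology and logarithmic forms}
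Let $G^\xi=\pi_1(\PP^2\setminus\cA^\xi)$. For every $\xi$, its abelianization is the group $H_1$ generated by the classes $x_1,\dots,x_{12}$ of the meridians, with the single relation $\sum x_i=0$. Let $e_1,\dots,e_{12}$ be the standard basis of $\CC^{12}$, and put
\[
H^1=\Big\{\alpha\in\CC^{12}\ \Big|\ \sum\alpha_i=0\Big\}=\operatorname{Hom}(H_1,\CC).
\]
On each complement we regard $\alpha\in H^1$ as the closed form $\sum\alpha_i\,d\ell_i/\ell_i$, and $\wedge$ always denotes the product of forms. We write $\alpha(\gamma)=\int_\gamma\alpha$, so that $\alpha(\gamma)=\tpi\,\alpha_i$ for a loop of class $x_i$. Every homomorphism $G^\xi\to\CC$ arises in this way from a unique $\alpha\in H^1$. For an intersection point $P$, put $\alpha_P=\sum_{i\in P}\alpha_i$.

\section{Homological rigidity}\label{sec-rigid}

\subsection{Isotropic subspaces}
Let $\alpha,\beta\in H^1$. Given a based loop $\gamma$ in $\PP^2\setminus\cA^\xi$, let $f$ be the primitive of $\alpha$ along $\gamma$ with initial value $0$, and set
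\[
J_{\alpha,\beta}(\gamma)=\int_\gamma f\beta,\qquad K_{\alpha,\beta}(\gamma)=\int_\gamma f^2\beta .
\]
If $\alpha\wedge\beta=0$, then $f\beta$ and $f^2\beta$ are closed forms on the universal cover, so $J=J_{\alpha,\beta}$ and $K=K_{\alpha,\beta}$ are functions on $G^\xi$. Running through $\gamma$ adds $\alpha(\gamma)$ to $f$, hence
\begin{align}
J(\gamma\delta)-J(\gamma)-J(\delta)&=\alpha(\gamma)\beta(\delta),\label{eq-J}\\
K(\gamma\delta)-K(\gamma)-K(\delta)&=2\alpha(\gamma)J(\delta)+\alpha(\gamma)^2\beta(\delta).\label{eq-K}
\end{align}

The next two lemmas are special cases of the theory of resonance varieties \cite{OS,Fa,LY,FY}. We include direct proofs.

\begin{lem}\label{lem-wedge}
For $\alpha,\beta\in H^1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha\wedge\beta=0$;
\item[(b)] some function $J\colon G^\xi\to\CC$ satisfies \eqref{eq-J};
\item[(c)] $\alpha_i\beta_P=\alpha_P\beta_i$ for every intersection point $P$ and every $i\in P$.
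\end{enumerate}
In particular, condition {\rm(a)} does not depend on $\xi$.
\end{lem}

\begin{proof}
We have just seen that (a) implies (b). From (b) we get $\alpha(\gamma)\beta(\delta)=\alpha(\delta)\beta(\gamma)$ whenever $\gamma$ and $\delta$ commute. In affine coordinates centered at $P$, multiply a small meridian of $L_i$ near $P$ by the complex numbers of modulus one. The resulting torus provides commuting elements of classes $x_i$ and $\sum_{j\in P}x_j$, and (c) follows.

Assume (c). The residue of $\alpha\wedge\beta$ along $L_i$ is the restriction of $\alpha_i\beta-\beta_i\alpha$ to $L_i$. This form has at most simple poles, with residue $\alpha_i\beta_P-\beta_i\alpha_P=0$ at $P$, so it vanishes. Thus $\alpha\wedge\beta$ is holomorphic on $\PP^2$, and therefore zero.
\end{proof}

A subspace of $H^1$ is \emph{isotropic} if the product of any two of its elements vanishes. An example is
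\[
V_P=\{\alpha\in H^1\mid \alpha_i=0\text{ for }i\notin P\},\qquad \dim V_P=\#P-1,
\]
whose elements are pulled back from $\PP^1$ by the projection from $P$.

\begin{lem}\label{lem-isotropic}
Every isotropic subspace $W$ with $\dim W\geq3$ is contained in $V_P$ for some large point $P$.
\end{lem}

\begin{proof}
Call $P$ a \emph{base point} if the projection $r_P\colon W\to\CC^P$ has rank at least two. Let $P$ be such a point. By (c) we have $\beta_P\,r_P(\alpha)=\alpha_P\,r_P(\beta)$ for all $\alpha,\beta\in W$, so $\alpha_P=0$ for all $\alpha\in W$.

We claim that $r_P$ is injective. Otherwise, take nonzero $\alpha,\beta\in W$ with $r_P(\alpha)=0$ and $r_P(\beta)\neq0$, and use affine coordinates centered at $P$. Locally $\alpha=d(h+\text{higher order terms})$, where $h\neq0$ is a homogeneous polynomial of degree $n\geq1$. The form $\beta$ is the sum of $\beta^0=\sum_{i\in P}\beta_i\,d\ell_i/\ell_i\neq0$ and a holomorphic form. The lowest order term of $\alpha\wedge\beta=0$ gives $dh\wedge\beta^0=0$. Contracting with the Euler field and using $\beta_P=0$, we get $nh\beta^0=0$, which is absurd. Hence $W$ embeds in a hyperplane of $\CC^P$, and every base point is large.

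Let $v_i\in W^*$ be the $i$-th coordinate. If $v_i$ and $v_j$ are independent, then $L_i\cap L_j$ is a base point. In particular a base point $P$ exists. Suppose that $i\notin P$ and $v_i\neq0$. The $v_j$ with $j\in P$ span $W^*$ and have sum zero. As $\dim W^*/\CC v_i\geq2$, at least three of them are not multiples of $v_i$. So $L_i$ contains three large points, and $i=2$. Thus at most one $v_i$ with $i\notin P$ is nonzero. Since $\sum_{i\notin P}v_i=0$, none is.
\end{proof}

\subsection{The action of an isomorphism in homology}

\begin{prop}\label{prop-rigid}
Let $\xi,\zeta$ be primitive fifth roots of unity. Every isomorphism $G^\xi\to G^\zeta$ induces $\pm1$ on $H_1$.
\end{prop}

\begin{proof}
Let $\rho$ be the induced automorphism of $H_1$. By Lemma~\ref{lem-wedge}(b), the transposes of $\rho^{\pm1}$ preserve isotropy. We draw two consequences.

First, for a triple point $T$, let $H_T\cong\ZZ^2$ be the quotient of $H_1$ by the $x_i$ with $i\notin T$. The three remaining generators are pairwise independent in $H_T$. Applying Lemma~\ref{lem-wedge}(c) to the pull-back of a basis of $V_T$, we obtain:
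\begin{itemize}
\item[$(*)$] if $\{i,j\}$ is a double point, then $\rho x_i$ and $\rho x_j$ are dependent in $H_T$.
\end{itemize}

Second, the spaces $V_P$, $P\in\cB$, are permuted, because by Lemma~\ref{lem-isotropic} they are the maximal isotropic subspaces of dimension at least three. For $S\subsetneq\cB$, let $E_S\subset H_1$ be the common annihilator of the $V_P$ with $P\in\cB\setminus S$. Then $\rho E_S=E_{\sigma S}$ for a permutation $\sigma$ of $\cB$. A class $\sum a_ix_i$ annihilates $V_P$ exactly when $a_i$ is constant for $i\in P$. Since any two large points share a line, $E_S$ is freely generated by the $x_i$ such that all the large points of $L_i$ belong to $S$. In particular,
\[
E_{\{P_1\}}=\ZZ x_9,\quad E_{\{P_2\}}=\ZZ x_{10},\quad E_{\{P_3\}}=\ZZ x_7,\quad E_{\{Q_2\}}=\ZZ x_{11},\quad E_{\{P_4\}}=0 .
\]
So $\sigma$ fixes $P_4$, and it also fixes the only quintuple point $P_1$. Hence $\rho x_9=\pm x_9$, and $\rho$ permutes $x_7,x_{10},x_{11}$ up to sign. By $(*)$ for $\{9,10\}$ and $T=P_6,Q_3$, we get $\rho x_{10}=\pm x_{10}$. By $(*)$ for $\{7,10\}$ and $T=Q_4$, we then get $\rho x_7=\pm x_7$. Thus $\sigma$ is the identity.

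For each of the other eight lines $L_i$, take for $S$ the set of its large points. As $\rho E_S=E_S$, we find
\[
\rho x_i=\pm x_i+\sum_m c_{i,m}x_m,
\]
where $m$ runs over the lines among $7,9,10,11$ that meet $L_i$ at a large point. The following table lists all these pairs $(i,m)$, together with a line $j$ such that $\{i,j\}$ is a double point and $T=L_j\cap L_m$ is a triple point.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccccc}
i&1&1&2&2&2&3&4&5&5&6&8&12&12\\
m&9&10&7&11&10&7&9&7&9&10&11&9&11\\ \hline
j&3&8&9&9&4&1&7&11&11&11&7&7&7\\
T&Q_3&P_5&P_6&Q_3&Q_4&Q_1&P_6&Q_1&Q_3&Q_4&Q_1&P_6&Q_1
\end{array}
\]
Read it from left to right. In each column $\rho x_i$ and $\rho x_j$ become $c_{i,m}x_m$ and $\pm x_j$ in $H_T$, so $c_{i,m}=0$ by $(*)$. (The fifth column uses the result of the fourth.) Hence $\rho x_i=\pm x_i$ for all $i$, and the relation $\sum x_i=0$ forces the signs to agree.
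\end{proof}

\section{Logarithms of cross-ratios}\label{sec-log}

Throughout this section, $\varphi\colon G^\xi\to G^\zeta$ is an isomorphism inducing the identity on $H_1$. A superscript indicates the arrangement in which a quantity is computed. In both arrangements we rescale the equations so that every $\ell_j/\ell_k$ takes the value $1$ at the base point.

\subsection{Construction of the logarithms}
Fix a based meridian $\mu_i$ of each line of $\cA^\xi$ and a loop $\nu_i$ representing $\varphi(\mu_i)$. For $\alpha,\beta\in H^1$, define $D(\alpha,\beta)\in\CC^{12}$ by
\[
D(\alpha,\beta)_i=\frac{1}{\tpi}\Big(J^\zeta_{\alpha,\beta}(\nu_i)-J^\xi_{\alpha,\beta}(\mu_i)\Big).
\]
The map $D$ is bilinear. It is alternating, because $J_{\alpha,\alpha}(\gamma)=\alpha(\gamma)^2/2$ and $\mu_i,\nu_i$ both have class $x_i$.

\begin{lem}\label{lem-D}
If $\alpha\wedge\beta=0$, then $D(\alpha,\beta)\in H^1$, and $\alpha$, $\beta$, $D(\alpha,\beta)$ span an isotropic subspace.
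\end{lem}

\begin{proof}
By \eqref{eq-J}, the function $\eta=J^\zeta\circ\varphi-J^\xi$ is a homomorphism $G^\xi\to\CC$. The corresponding element of $H^1$ is $D(\alpha,\beta)$. By \eqref{eq-K}, the function $F=\frac12(K^\zeta\circ\varphi-K^\xi)$ satisfies
\[
F(\gamma\delta)-F(\gamma)-F(\delta)=\alpha(\gamma)\eta(\delta).
\]
Lemma~\ref{lem-wedge} gives $\alpha\wedge D(\alpha,\beta)=0$. Exchanging $\alpha$ and $\beta$ gives $\beta\wedge D(\alpha,\beta)=0$.
\end{proof}

\begin{dfn}
For distinct concurrent lines $i,j,k$, put
\[
D_{ijk}=D(e_j-e_k,\,e_i-e_k)\in H^1,\qquad \lambda_i(j,k)=(D_{ijk})_i .
\]
The triple $\{i,j,k\}$ is \emph{pure} if $(D_{ijk})_n=0$ for all $n\notin\{i,j,k\}$. For four distinct concurrent lines, put
\[
\Lambda(i,j;k,n)=\lambda_i(k,n)-\lambda_j(k,n).
\]
\end{dfn}

If $D$ is extended in any way to an alternating bilinear map on $\CC^{12}$, then
\begin{equation}\label{eq-expand}
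D_{ijk}=-D(e_i,e_j)-D(e_j,e_k)-D(e_k,e_i).
\end{equation}
So $D_{ijk}$ is alternating in its indices, and $D_{nij}+D_{njk}+D_{nki}=D_{ijk}$ for four concurrent lines. Recall also that the coordinates of $D_{ijk}$ have sum zero. Consequently, for a pure triple $\{i,j,k\}$ and any further line $n$ through its point,
\begin{align}
\lambda_i(j,k)+\lambda_j(k,i)+\lambda_k(i,j)&=0,\label{eq-three}\\
\lambda_n(i,j)+\lambda_n(j,k)+\lambda_n(k,i)&=0.\label{eq-four}
\end{align}

\begin{lem}\label{lem-exp}
We have $\exp\lambda_i(j,k)=\kappa^\zeta_i(j,k)/\kappa^\xi_i(j,k)$.
\end{lem}

\begin{proof}
Let $\alpha=e_j-e_k$ and $\beta=e_i-e_k$. In either complement, let $\gamma$ be any based loop of class $x_i$, and write $\kappa=\kappa_i(j,k)$. Since $\alpha(\gamma)=0$, the primitive $f$ of $\alpha$ along $\gamma$ traces a closed curve $\Gamma$ in $\CC$. By our normalization $e^f=\ell_j/\ell_k$, so $\ell_i/\ell_k$ is a nonzero constant multiple of $e^f-\kappa$. Thus $\Gamma$ avoids the logarithms of $\kappa$, and along $\gamma$ the form $\beta$ is the pull-back of $e^w\,dw/(e^w-\kappa)$. The poles of this last form are the logarithms $p$ of $\kappa$; they are simple, with residue $1$. If $n_p\in\ZZ$ is the winding number of $\Gamma$ around $p$, the residue theorem gives
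\[
\sum_p n_p=\frac{\beta(\gamma)}{\tpi}=1,\qquad \sum_p n_p\,p=\frac{J_{\alpha,\beta}(\gamma)}{\tpi}.
\]
The exponential of the second sum is therefore $\kappa$. Apply this to $\nu_i$ and to $\mu_i$.
\end{proof}

\subsection{Ceva subarrangements and perspectivities}
The next statement is an additive form of Ceva's theorem.

\begin{prop}\label{prop-ceva}
Suppose that the six lines joining four points in general position belong to the arrangement. Then the four concurrent triples among them are pure. Moreover, let $i,j,k$ be the sides of the triangle formed by three of the points, and let $i',j',k'$ join the respective opposite vertices to the fourth point. Then
\begin{equation}\label{eq-ceva}
\lambda_{i'}(j,k)+\lambda_{j'}(k,i)+\lambda_{k'}(i,j)=0.
\end{equation}
\end{prop}

\begin{proof}
Label the lines $a,a',b,b',c,c'$ so that the concurrent triples are $abc$, $ab'c'$, $a'bc'$, $a'b'c$, and the given triangle is $a'bc$. Let $A=e_a+e_{a'}$, $B=e_b+e_{b'}$ and $C=e_c+e_{c'}$. By \eqref{eq-expand},
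\[
\Delta:=D(B-C,A-C)=D_{abc}+D_{ab'c'}+D_{a'bc'}+D_{a'b'c}.
\]
(This is the identity behind the five-term relation of the dilogarithm.) The same expansion, with the product of forms in place of $D$, shows that $(B-C)\wedge(A-C)=0$.

Now apply Lemmas~\ref{lem-D} and~\ref{lem-isotropic} to the five terms. Each summand on the right lies in $V_P$, where $P$ is the point of its triple. The plane spanned by $B-C$ and $A-C$ lies in no $V_P$, so it contains $\Delta$. In particular $\Delta_n=0$ for any line $n$ other than the six. Such a line passes through at most one of the four points, so at most one summand can have a nonzero $n$-th coordinate, and hence none has. This proves purity.

If $p,q,r$ is one of the four concurrent triples, in any order, abbreviate $\lambda_r(p,q)$ to $\lambda(p,q)$. For any $p\in\{a,a'\}$, $q\in\{b,b'\}$, $r\in\{c,c'\}$, put
\[
s(pqr)=\lambda(p,q)+\lambda(q,r)+\lambda(r,p).
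\]
We must show that $s(a'bc)=0$. We have
\begin{align*}
0=\Delta_a-\Delta_{a'}&=\lambda(b,c)+\lambda(b',c')-\lambda(b,c')-\lambda(b',c)\\
&=s(abc)+s(ab'c')-s(abc')-s(ab'c),
\end{align*}
and $s(abc)=s(ab'c')=0$ by \eqref{eq-three}. Permuting the letters cyclically, we see that any two of $s(a'bc)$, $s(ab'c)$, $s(abc')$ have sum zero. So all three vanish.
\end{proof}

Let $P\neq Q$ be points of $L_n$, let $L_m$ pass through neither of them, and let $R_1,R_2,R_3$ be distinct points of $L_m\setminus L_n$. If the lines $j_s=\overline{PR_s}$ and $k_s=\overline{QR_s}$ belong to the arrangement, we speak of a \emph{perspectivity} from $(j_1,j_2,j_3)$ to $(k_1,k_2,k_3)$.

\begin{cor}\label{cor-persp}
Given a perspectivity, the following hold for $\{s,t,r\}=\{1,2,3\}$:
\begin{enumerate}
\item the triple $\{n,j_s,j_t\}$ is pure;
\item $\lambda_n(j_1,j_2)+\lambda_n(j_2,j_3)+\lambda_n(j_3,j_1)=0$;
\item $\Lambda(j_t,j_r;j_s,n)=\Lambda(k_t,k_r;k_s,n)$.
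\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop-ceva} to the points $P,Q,R_s,R_t$. This gives (1). For the triangles $PR_sR_t$ and $PQR_s$, equation \eqref{eq-ceva} reads
\begin{gather*}
\lambda_n(j_s,j_t)=\lambda_{k_s}(j_s,m)-\lambda_{k_t}(j_t,m),\\
\lambda_{j_t}(j_s,n)-\lambda_{k_t}(k_s,n)=\lambda_m(j_s,k_s).
\end{gather*}
The cyclic sum of the first equality is (2). The right-hand side of the second does not depend on $t$, which gives (3).
\end{proof}

\section{Fundamental groups and the cross-ratio test}\label{sec-groups}

The list of points in \S\ref{sec-comb} contains the four perspectivities of Table~\ref{tab-persp}, all with $P=P_1$. They are enough to show that the cross-ratio \eqref{eq-cross} is preserved.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&$Q$&$m$&$R_1,R_2,R_3$&$j_1,j_2,j_3$&$k_1,k_2,k_3$\\ \hline
$5$&$P_3$&$6$&$P_2,P_6,P_4$&$1,9,4$&$2,7,3$\\
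$5$&$P_3$&$11$&$Q_2,Q_1,Q_3$&$12,1,9$&$2,7,3$\\ \hline
$12$&$Q_2$&$10$&$P_2,Q_4,P_5$&$1,4,5$&$2,11,8$\\
$12$&$Q_2$&$3$&$P_3,Q_3,P_4$&$5,9,4$&$2,11,8$\\ \hline
\end{tabular}
\medskip
\caption{Four perspectivities}\label{tab-persp}
\end{table}

\begin{prop}\label{prop-test}
If an isomorphism $G^\xi\to G^\zeta$ induces the identity on $H_1$, then $\xi=\zeta$.
\end{prop}

\begin{proof}
We first find numbers $d_{i,j}=d_{j,i}$, for distinct $i,j\in P_1$, such that $d_{i,5}=0$ and
\begin{equation}\label{eq-d}
\Lambda(i,j;k,n)=d_{i,k}-d_{i,n}-d_{j,k}+d_{j,n}.
\end{equation}
This imitates the expression of a cross-ratio by differences of coordinates, with $L_5$ at infinity.

By Corollary~\ref{cor-persp}(1) and the first three rows of the table, the triple $\{1,4,12\}$ is pure, and so are all the triples in $P_1$ that contain $5$. Put $g_1=0$, and $g_j=\lambda_5(j,1)$ for $j=4,9,12$. Then
\[
\lambda_5(j,k)=g_j-g_k\qquad\text{for distinct }j,k\in\{1,4,9,12\}.
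\]
Indeed, for the pairs $\{4,9\}$ and $\{9,12\}$ this is Corollary~\ref{cor-persp}(2) for the first two rows, and for $\{4,12\}$ it is \eqref{eq-four}. For $i,j\neq5$ put $d_{i,j}=\lambda_i(j,5)-g_j$; this is symmetric by \eqref{eq-three} for the triple $\{i,j,5\}$. With $d_{i,5}=d_{5,i}=g_5=0$, we have
\[
\lambda_i(k,n)=d_{i,k}-d_{i,n}+g_k-g_n
\]
whenever one of the three indices is $5$. The remaining cases follow, because \eqref{eq-four} for the triple $\{k,n,5\}$ gives $\lambda_i(k,n)=\lambda_i(k,5)-\lambda_i(n,5)$. This proves \eqref{eq-d}.

The first two rows of the table have the same target, and so do the last two. Corollary~\ref{cor-persp}(3) therefore gives the equalities on the left below, which \eqref{eq-d} turns into those on the right:
\begin{align*}
\Lambda(4,1;9,5)&=\Lambda(9,12;1,5), & d_{4,9}-d_{1,9}&=d_{1,9}-d_{1,12},\\
\Lambda(4,5;1,12)&=\Lambda(9,4;5,12), & d_{1,4}-d_{4,12}&=d_{4,12}-d_{9,12},\\
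\Lambda(9,4;1,5)&=\Lambda(1,9;12,5), & d_{1,9}-d_{1,4}&=d_{1,12}-d_{9,12},\\
\Lambda(1,5;4,12)&=\Lambda(5,4;9,12), & d_{1,4}-d_{1,12}&=d_{4,12}-d_{4,9}.
\end{align*}
Let $u$ and $v$ be the common values in the first and second lines. The third and fourth lines say that
\[
u=d_{1,4}-d_{9,12}=2v,\qquad v=d_{1,12}-d_{4,9}=-2u .
\]
Hence $5u=0$, and so $u=0$. On the other hand $u=\lambda_9(1,5)-\lambda_{12}(1,5)$, so Lemma~\ref{lem-exp} and \eqref{eq-cross} give $e^u=\zeta^2/\xi^2$. Thus $\zeta^2=\xi^2$, that is, $\zeta=\xi$.
\end{proof}

The theorem of Artal, Cogolludo, Guerville-Ball\'e and Marco now follows.

\begin{thm}\label{thm-main}
Let $\xi,\zeta$ be primitive fifth roots of unity. Then $G^\xi\cong G^\zeta$ if and only if $\zeta\in\{\xi,\bar\xi\}$. In particular, the complements of $\cA^\xi$ and $\cA^{\xi^2}$ have non-isomorphic fundamental groups.
\end{thm}

\begin{proof}
Complex conjugation sends each line of $\cA^\zeta$ to the line of $\cA^{\bar\zeta}$ with the same index, and it reverses meridians. So it gives an isomorphism $\psi\colon G^\zeta\to G^{\bar\zeta}$ inducing $-1$ on $H_1$. This proves that the condition is sufficient. Conversely, let $\varphi\colon G^\xi\to G^\zeta$ be an isomorphism. By Proposition~\ref{prop-rigid}, either $\varphi$ or $\psi\circ\varphi$ induces the identity on $H_1$. By Proposition~\ref{prop-test}, $\xi=\zeta$ or $\xi=\bar\zeta$.
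\end{proof}

\begin{obs}
Like the computation in~\cite{ACGM}, the proof already distinguishes the quotients by the fourth term of the lower central series. Indeed, an isomorphism is only ever composed with periods and with the functions $J$ and $K$ of pairs with $\alpha\wedge\beta=0$. These factor through that quotient, because by \eqref{eq-J} and \eqref{eq-K} they are entries of the unipotent representation
\[
\begin{pmatrix}1&2\alpha&\alpha^2&K\\0&1&\alpha&J\\0&0&1&\beta\\0&0&0&1\end{pmatrix}.
\]
\end{obs}

\end{document}
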